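\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[A short proof of the double coset theorem]{A short proof of the double coset theorem for isometric actions of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a connected noncompact simple Lie group $G$ acts isometrically, with a dense orbit, on a compact pseudoRiemannian manifold $M$, and that the maximal lightlike subspaces of $M$ and of $G$ have the same dimension. Quiroga-Barranco proved that $M$ is finitely covered by a double coset space $K\backslash L/\Gamma$ with $G$ a factor of $L$ (Theorem~A), and that in higher rank $L$ is semisimple and $\Gamma$ is irreducible (Theorems~B and~C). We give short proofs of these results. The lattice $\Gamma$ is obtained directly from the stabilizer of a leaf normal to the orbits. For Theorem~A we need only Poincar\'e recurrence and the theorems of Frobenius and Myers--Steenrod. The argument also applies to manifolds of finite volume, where it removes the assumption of completeness.
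\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected noncompact Lie group with simple Lie algebra $\g$, and $M$ is a connected pseudoRiemannian manifold, compact except in Section~\ref{s-further}. Manifolds and actions are smooth. Zimmer's program \cite{Z-prog} asks how far the volume preserving actions of $G$ are accounted for by algebraic ones. The basic models are the spaces $K\backslash L/\Gamma$, where $L$ is a Lie group containing $G$, $\Gamma$ is a lattice, and $K$ is a compact subgroup of the centralizer $C_L(G)$. In \cite{Q1}, Quiroga-Barranco showed that a condition on the signature of $M$ forces an isometric action to be of this kind. Our purpose is to give a simpler proof of his theorem.

If $M$ has signature $(m_1,m_2)$, put $m_0=\min(m_1,m_2)$. This is the largest dimension of a lightlike tangent subspace. Let $n_0$ be the same number for a bi-invariant metric on $G$. It is independent of that metric, which is a multiple of the Killing form unless $\g$ is complex, in which case it has neutral signature. An action is \emph{topologically transitive} if it has a dense orbit. An ergodic action is \emph{engaging} if the universal covering group $\widetilde G$ acts ergodically on every connected finite covering space \cite{Z-eng}.

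The main theorem of \cite{Q1} is the following. It places no restriction on the rank or the center of $G$.

\begin{thmA}
Let $G$ act faithfully, isometrically and topologically transitively on the compact manifold $M$, and assume that $n_0=m_0$. Then the action is ergodic and engaging. Moreover, there are
\begin{enumerate}
\item a connected Lie group $L=G\times H$,
\item a discrete cocompact subgroup $\Gamma$ of $L$ and a compact subgroup $K$ of $H\subset C_L(G)$,
\item a $G$-equivariant smooth finite covering $\widehat M=K\backslash L/\Gamma\to M$.
\end{enumerate}
The $G$-action on $L/\Gamma$ preserves a finite smooth measure, for which it is ergodic and engaging.
\end{thmA}

In higher rank more is true. As in \cite{Q1} and \cite{Morris}, a lattice $\Gamma$ in a connected semisimple group $L$ with finite center is \emph{irreducible} if $S\Gamma$ is dense for every closed connected noncompact normal subgroup $S$. The group $L$ is \emph{isotypic} if the simple ideals of its complexified Lie algebra are all isomorphic.

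\begin{thmB}
In Theorem~A, assume also that $G$ has finite center and $\rank_\R(G)\geq2$. Then $L$ can be taken semisimple, isotypic and with finite center, and $\Gamma$ irreducible. Both $L/\Gamma$ and $K\backslash L/\Gamma$ fiber equivariantly over $M$ with compact fibers.
\end{thmB}

This leads to a characterization, also from \cite{Q1}.

\begin{thmC}
Let $G$ have finite center and $\rank_\R(G)\geq 2$. For a faithful $G$-action on a compact connected manifold $X$, the following are equivalent.
\begin{enumerate}
\item The action lifts to a finite covering of $X$ on which it is topologically transitive and preserves a pseudoRiemannian metric with $n_0=m_0$.
\item There is a $G$-equivariant finite covering $K\backslash L/\Gamma\to X$, where $L$ is a connected isotypic semisimple Lie group with finite center having $G$ as a factor, $\Gamma$ is an irreducible cocompact lattice, and $K\subset C_L(G)$ is a compact subgroup.
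\end{enumerate}
\end{thmC}

The proof of Theorem~A in \cite{Q1} starts from Szaro's local freeness theorem \cite{Szaro}. It integrates the normal bundle to the orbits by a smooth version of Gromov's construction of local Killing fields \cite{Gromov}, and obtains a covering $G\times\widetilde N\to M$. The deck group is then controlled through the de Rham--Wu decomposition and a computation of $\Iso(G)$. Homogeneity of $\widetilde N$ comes from Singer's theorem, and ergodicity from Molino's theory \cite{Molino}. Theorem~B requires, in addition, the Stuck--Zimmer theorem \cite{SZ} and Zimmer's theorem on Lie foliations \cite{Z-Lie}. The later treatments known to us, \cite{Q2} and \cite{Q3}, also rest on the results of Szaro and Gromov, and refer back to \cite{Q1} for this double coset structure.

We use none of these tools. Local freeness and integrability follow from one lemma on equivariant maps. We then take a leaf $N$ of the normal foliation, rather than its universal covering, and consider its stabilizer $\Lambda$ in $G$. Up to connected components, $H$ is the closure of the image of $\Lambda\to\Iso(N)$, and $\Gamma$ is the graph of this homomorphism. There is no deck group to identify. Moreover, $\Gamma$ projects densely to $H$ and meets $H$ trivially by construction. The first property gives ergodicity and engagement. The two together reduce Theorem~B to textbook theorems of Auslander and Kazhdan, except for the word ``isotypic'', which here, as in \cite{Q1}, depends on Margulis' work.

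Several of the ideas are borrowed. The forms $B$ and $\omega$ of Section~\ref{s-normal}, and the plan of integrating the normal bundle, come from \cite{Gromov} and \cite{Q1}. Lemma~\ref{recurrence} is the Borel density theorem in the manner of Furstenberg and Dani \cite{Furstenberg,Dani}. Zeghib proved integrability directly in the Lorentzian case \cite{Ze1}, and local freeness for actions with lightlike orbits \cite{Ze2}; Section~\ref{s-normal} is close in spirit to his work. Passing to the closure of a group of transverse isometries is a familiar device for Riemannian foliations \cite{Molino}. Combining Auslander's theorem with Borel density is the classical way to treat radicals (see \cite{Raghunathan,Geng}). Lemma~\ref{perfect} is a variant of the usual argument on abelian cocycles of Kazhdan groups (compare \cite[\S9.1]{Z-book}).

Section~\ref{s-prelim} contains the preliminaries, and Section~\ref{s-normal} constructs the normal foliation. Theorems~A, B and C are proved in Sections~\ref{s-A}, \ref{s-B} and \ref{s-C}. Section~\ref{s-further} treats manifolds of finite volume.

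\section{Some preliminaries on group actions}\label{s-prelim}

Smooth measures are understood to have positive density.

\begin{lemma}\label{recurrence}
Let $G$ act on a manifold $W$ preserving a finite smooth measure, and let $V$ be a finite dimensional real representation of $G$. Then a continuous equivariant map $f$ from $W$ to $V$, or to $\mathbb P(V)$, takes its values among the $G$-fixed points. In particular, $f$ is constant if there is a dense orbit.
\end{lemma}

\begin{proof}
Let $\g=\mathfrak u\oplus\p$ be a Cartan decomposition and let $a\in\exp\p$. In a suitable basis of $V$, $a$ is diagonal with positive entries. So every forward $a$-orbit in $\mathbb P(V)$ converges, and every forward $a$-orbit in $V$ converges or tends to infinity. In both spaces, recurrent points are therefore fixed. By Poincar\'e recurrence, $a$ fixes $f(x)$ for almost every $x$, and by continuity for every $x$. Finally, $\exp\p$ generates $G$, because $\p+[\p,\p]$ is a nonzero ideal.
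\end{proof}

\begin{lemma}\label{ergodic}
Let $H$ be a connected Lie group and $\Gamma$ a lattice in $G\times H$ with dense projection to $H$. Then the $G$-action on $(G\times H)/\Gamma$ is ergodic and engaging.
\end{lemma}

\begin{proof}
The inverse image $\Delta$ of $\Gamma$ in $\widetilde G\times\widetilde H$ projects densely to $\widetilde H$. A connected finite covering of $(G\times H)/\Gamma$ has the form $(\widetilde G\times\widetilde H)/\Delta'$, with $\Delta'$ of finite index in $\Delta$. The projection of $\Delta'$ is still dense, since its closure has finite index in the connected group $\widetilde H$. A bounded measurable $\widetilde G$-invariant function on this covering thus defines an element of $L^\infty(\widetilde H)$ fixed by a dense group of right translations. Translation is weak-$*$ continuous, so this element is constant.
\end{proof}

We also use the following classical fact \cite[Theorem~I.4.7 and its proof, Theorem~VI.3.4]{KN}.

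\begin{thm}[van Dantzig--van der Waerden, Myers--Steenrod]\label{MS}
For a connected Riemannian manifold $N$, complete or not, $\Iso(N)$ is a Lie group acting smoothly and properly on $N$. In particular, its closed subgroups have closed orbits and compact stabilizers.
\end{thm}

\section{The foliation normal to the orbits}\label{s-normal}

In this section and the next, the hypotheses of Theorem~A are in force. For $X\in\g$, let $X^*$ be the Killing field with flow $\exp(tX)$. Then $dg(X^*_x)=(\Ad(g)X)^*_{gx}$ for $g\in G$ and $x\in M$.

\begin{prop}\label{normal}
The action is locally free and its orbits are nondegenerate. If $T\OO$ denotes their tangent bundle, then $T\OO^\perp$ is definite and integrable.
\end{prop}

\begin{proof}
The formula $B_x(X,Y)=\langle X_x^*,Y_x^*\rangle$ defines an equivariant map $M\to\g^*\otimes\g^*$. By Lemma~\ref{recurrence}, $B_x$ is an $\Ad(G)$-invariant form $B$ independent of $x$. Since $\g$ is simple, $B$ is zero or nondegenerate.

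To exclude $B=0$, note that $X^*$ is a Killing field of constant length. Hence, for every tangent vector $v$,
\[
\langle\nabla_{X^*}X^*,v\rangle=-\langle\nabla_vX^*,X^*\rangle=0 .
\]
Polarizing $\nabla_{X^*}X^*=0$ gives
\[
2\nabla_{X^*}Y^*=[X^*,Y^*]=-[X,Y]^* .
\]
It follows that $\{X\in\g:X^*_x=0\}$ is an ideal for each $x$. As the action is nontrivial, this ideal vanishes for some $x$. The orbit of that point has dimension $\dim G>n_0=m_0$, so it is not lightlike. Thus $B$ is nondegenerate. This proves the first assertion and gives $TM=T\OO\oplus T\OO^\perp$. If $T\OO^\perp$ were indefinite, we would have $m_0\geq n_0+1$. So it is definite, and after changing the sign of the metric we may take it to be positive.

Let $\omega$ be the $\g$-valued $1$-form with kernel $T\OO^\perp$ and $\omega(X^*)=X$. It satisfies $g^*\omega=\Ad(g)\circ\omega$. Let $W$ be the bundle of pairs $(u,v)$ of unit vectors in a common fiber of $T\OO^\perp$. The volume of $M$ and the round measures on the spheres give a finite smooth $G$-invariant measure on $W$. The map $(u,v)\mapsto d\omega(u,v)$ from $W$ to $\g$ is equivariant, and $\g$ has no nonzero fixed vector. By Lemma~\ref{recurrence}, the map vanishes. Therefore $\omega([U,V])=-d\omega(U,V)=0$ for all sections $U,V$ of $T\OO^\perp$, and Frobenius' theorem applies.
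\end{proof}

\section{Proof of Theorem A}\label{s-A}

Fix a point $x_0$ with dense orbit. Let $N$ be the leaf of $T\OO^\perp$ through $x_0$, with its leaf topology and its Riemannian metric. Put
\[
\Lambda=\{g\in G: gN=N\},
\]
and let $\rho:\Lambda\to\Iso(N)$ be given by restriction. Since $G$ permutes the leaves, any element of $G$ that takes one point of $N$ into $N$ belongs to $\Lambda$. Define
\[
H_1=\overline{\rho(\Lambda)}\subset\Iso(N),\qquad
\Gamma_1=\{(\lambda,\rho(\lambda)):\lambda\in\Lambda\}\subset G\times H_1,
\]
and let $K_1$ be the stabilizer of $x_0$ in $H_1$. By Theorem~\ref{MS}, $K_1$ is compact.

\begin{prop}\label{coset}
The subgroup $\Gamma_1$ is discrete, $K_1$ acts freely on the manifold $P=(G\times H_1)/\Gamma_1$, and $K_1\backslash P$ is $G$-equivariantly diffeomorphic to $M$.
\end{prop}

\begin{proof}
By Proposition~\ref{normal}, the map $\Phi:G\times N\to M$, $\Phi(g,y)=gy$, is a local diffeomorphism. The same holds for any leaf $N'$. So the sets $GN'$ are open, and any two are equal or disjoint. As $M$ is connected, $\Phi$ is onto.

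Because $\Phi$ is open, the set $\Phi^{-1}(Gx_0)=G\times\Lambda x_0$ is dense in $G\times N$. The orbit $H_1x_0$ is therefore dense in $N$. It is also closed, by Theorem~\ref{MS}. Hence $H_1$ is transitive on $N$, and
\[
\Psi:G\times H_1\to M,\qquad \Psi(g,h)=g\cdot h^{-1}(x_0),
\]
is a $G$-equivariant surjective submersion. We have $\Psi(g,h)=\Psi(g',h')$ exactly when $\lambda=g^{-1}g'$ lies in $\Lambda$ and $h\rho(\lambda)h'^{-1}$ lies in $K_1$. In other words, the fibers of $\Psi$ are the double cosets $K_1(g,h)\Gamma_1$.

Suppose that $(\lambda_i,\rho(\lambda_i))$ tends to the identity. Then the points $(\lambda_i^{-1},\rho(\lambda_i)x_0)$ tend to $(e,x_0)$ in $G\times N$, and $\Phi$ sends all of them to $x_0$. Since $\Phi$ is locally injective, $\lambda_i=e$ for large $i$. So $\Gamma_1$ is discrete.

Being a graph, $\Gamma_1$ meets the normal subgroup $H_1$ trivially, and hence $K_1$ acts freely on $P$. Thus $K_1\backslash P$ is a manifold. The map $K_1\backslash P\to M$ induced by $\Psi$ is a bijective submersion, that is, a diffeomorphism.
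\end{proof}

Now let $H$ be the identity component of $H_1$, and put
\[
L=G\times H,\qquad \Gamma=\Gamma_1\cap L,\qquad K=K_1\cap H .
\]
Since $H$ is open and $\rho(\Lambda)$ is dense in $H_1$, we have $L\Gamma_1=G\times H_1$, and $\rho(\Lambda)\cap H$ is dense in $H$. Hence $P=L/\Gamma$, and
\begin{equation}\label{two}
\overline{G\Gamma}=L,\qquad \Gamma\cap H=\{e\}.
\end{equation}
The subgroup $K$ is open in the compact group $K_1$, so
\[
\widehat M=K\backslash L/\Gamma\longrightarrow K_1\backslash P=M
\]
is a $G$-equivariant finite covering. As a principal $K_1$-bundle over $M$, the space $L/\Gamma$ is compact. So $\Gamma$ is a cocompact lattice, and Haar measure induces a finite smooth invariant measure on $L/\Gamma$. By Lemma~\ref{ergodic}, the $G$-action on $L/\Gamma$ is ergodic and engaging.

Finally, let $M'\to M$ be a connected finite covering, possibly the identity. A component of the fiber product $P\times_MM'$ is a connected finite covering of $P$, so $\widetilde G$ acts ergodically on it. This component fibers equivariantly over $M'$, so $\widetilde G$ is ergodic on $M'$ too. Thus the action on $M$ is ergodic and engaging, and Theorem~A is proved. \qed

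\section{Proof of Theorem B}\label{s-B}

Assume that $G$ has finite center and $\rank_\R(G)\geq2$. We show that the groups $L$ and $\Gamma$ just constructed already have the required properties. The geometry of $M$ plays no further role: we use only \eqref{two} and three standard theorems. We write $F^0$ for the identity component of a group $F$.

\begin{thm}[Auslander; {\cite[Theorem~8.24]{Raghunathan}}]\label{auslander}
If $R$ is a closed connected solvable normal subgroup of a Lie group and $\Gamma$ is a discrete subgroup, then $(\overline{R\Gamma})^0$ is solvable.
\end{thm}

\begin{thm}[Kazhdan; {\cite[\S\S1.6, 3.5]{BHV}}]\label{kazhdan}
For $G$ as above, there are a compact set $Q\subset G$ and $\varepsilon>0$ such that $\sup_{g\in Q}\|gv-v\|\geq\varepsilon\|v\|$ for every vector $v$ in every unitary representation of $G$ without nonzero invariant vectors.
\end{thm}

\begin{thm}[Margulis; {\cite[Chapter~IX, 6.4 and 6.5]{Margulis}}]\label{margulis}
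Let $L$ be a connected semisimple Lie group with finite center and real rank at least $2$, compact factors being allowed. Let $\Gamma$ be an irreducible lattice, in the sense of the introduction. Then there are a connected almost $\Q$-simple $\Q$-group $\mathbf F$ and a continuous epimorphism $\mathbf F(\R)^0\to\Ad(L)$ with compact kernel, under which the image of $\mathbf F(\mathbb Z)\cap\mathbf F(\R)^0$ is commensurable with $\Ad(\Gamma)$.
\end{thm}

The next lemma will control the radical, the center and irreducibility.

\begin{lemma}\label{intermediate}
If $F$ is a proper closed subgroup of $L$ containing $\Gamma$, then $F^0\subset H$ and $F\cap H$ is compact.
\end{lemma}

\begin{proof}
Let $\f\subset\mathfrak l=\g\oplus\h$ be the Lie algebra of $F$. It is $\Ad(\Gamma)$-invariant, so $l\Gamma\mapsto\Ad(l)\f$ is an equivariant map from $L/\Gamma$ to $\mathbb P(\bigwedge^{\dim\f}\mathfrak l)$. By Lemma~\ref{recurrence}, $G$ normalizes $\f$. Thus $\f\cap\g$ is an ideal of $\g$. It is not all of $\g$, because $G\Gamma$ is dense and $F\neq L$. Hence $[\g,\f]\subset\f\cap\g=0$, which means that $\f\subset\h$.

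It follows that $F\cap H$ is open in $F$. Its orbits in the compact space $F/\Gamma$ are then open, and so also closed. Since $\Gamma\cap H=\{e\}$, the group $F\cap H$ is homeomorphic to its orbit through $e\Gamma$, which is compact.
\end{proof}

\begin{lemma}\label{perfect}
We have $\h=[\h,\h]$.
\end{lemma}

\begin{proof}
Otherwise there is a continuous surjective homomorphism $\chi:G\times\widetilde H\to S^1$ that is trivial on $G$. Write $P=L/\Gamma$ as $(G\times\widetilde H)/\Delta$ with $\Delta$ discrete, and let $\mu$ be its invariant probability measure. Choose a Borel section $\sigma:P\to G\times\widetilde H$ with relatively compact image, and put $f=\chi\circ\sigma$. We show that suitable powers of $f$ violate Theorem~\ref{kazhdan}.

For $g\in Q$ and $x\in P$, the element $\delta=\sigma(x)^{-1}g\,\sigma(g^{-1}x)$ belongs to $\Delta$ and to a fixed compact set. So it ranges over a finite set $D$. As $f(g^{-1}x)=f(x)\chi(\delta)$, we get
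\begin{equation}\label{almost}
|f(g^{-1}x)^n-f(x)^n|\leq\max_{\delta\in D}|\chi(\delta)^n-1| .
\end{equation}
By the pigeonhole principle, the right side tends to $0$ along some sequence of integers $n\to\infty$.

Inverse images of null sets under $\chi$ are null, so $f_*\mu$ is absolutely continuous on $S^1$. By the Riemann--Lebesgue lemma, $\int f^n\,d\mu\to0$. The functions $v_n=f^n-\int f^n\,d\mu$ therefore have mean zero and $L^2$-norm tending to $1$, while $\sup_{g\in Q}\|gv_n-v_n\|\to0$ along our sequence. By ergodicity, no nonzero function of mean zero is $G$-invariant. This contradicts Theorem~\ref{kazhdan}.
\end{proof}

We now apply Lemma~\ref{intermediate} to three subgroups.

\smallskip
\emph{$L$ is semisimple.} Let $R$ be the radical of $H$. By Theorem~\ref{auslander}, $F=\overline{R\Gamma}$ is a proper subgroup of $L$. So $R\subset F\cap H$ is compact, and hence a torus. A normal torus in a connected group is central. Thus $\h$ is reductive, and by Lemma~\ref{perfect} it is semisimple.

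\smallskip
\emph{$L$ has finite center.} Let $F$ be the normalizer of $\Gamma$. If $F=L$, then $L/\Gamma$ is a compact group whose Lie algebra contains $\g$, which is impossible. So the discrete group $Z(H)\subset F\cap H$ is finite. Hence $Z(L)=Z(G)\times Z(H)$ is finite.

\smallskip
\emph{$\Gamma$ is irreducible.} Let $S$ be a closed connected normal subgroup of $L$. If $F=\overline{S\Gamma}$ is proper, then $S\subset F^0\subset F\cap H$, so $S$ is compact.

\smallskip
Theorem~\ref{margulis} now shows that $\mathfrak l\otimes\mathbb C$ is a quotient of the complex Lie algebra of an almost $\Q$-simple group. The Galois group permutes the simple ideals of that algebra transitively, so they have the same type. Hence $L$ is isotypic. The fibrations over $M$ were obtained in Section~\ref{s-A}, and Theorem~B is proved. \qed

\section{Proof of Theorem C}\label{s-C}

A lift of a faithful action is faithful, so (1) implies (2) by Theorem~B.

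For the converse we use the metric described in \cite[\S1]{Q1}. By irreducibility $G\Gamma$ is dense in $L$, so $G$ has a dense orbit in $K\backslash L/\Gamma$. The discrete group $\Gamma\cap C_L(G)$ is normalized by $G\Gamma$, and hence by $L$. Therefore all points of $L/\Gamma$ have the same stabilizer $K\cap\Gamma$ in $K$, and $K\backslash L/\Gamma$ is a manifold covered by $K\backslash L$.

Write $\mathfrak l=\g\oplus\h$ as a sum of ideals. The Lie algebra $\mathfrak k$ of $K$ lies in $\h$. Give $\g$ its Killing form, with the sign for which it has $n_0$ negative directions, and give $\h/\mathfrak k$ a positive definite $\Ad(K)$-invariant form. Their orthogonal sum is an $\Ad(GK)$-invariant form on $\mathfrak l/\mathfrak k$. It defines a metric on $K\backslash L$ invariant under $L$ on the right and $G$ on the left. This metric descends to $K\backslash L/\Gamma$ and has $m_0=n_0$. \qed

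\section{Further results}\label{s-further}

In \cite[\S8]{Q1}, Theorems~A and~B are extended to geodesically complete manifolds of finite volume. Our proof never extends a geodesic, and completeness can be dropped.

\begin{thm}
Theorems~A and~B hold for every $M$ of finite volume, complete or not, with $\Gamma$ a lattice that need not be cocompact.
\end{thm}

\begin{proof}
Propositions~\ref{normal} and~\ref{coset} use only finiteness of the volume. Compactness entered afterwards at three points.

The first was to see that $\Gamma$ is a lattice. In general, a right Haar measure on $L$ induces a smooth measure $\mu$ on $P=L/\Gamma$. Left translations multiply $\mu$ by a positive character of $L$, which is trivial on $G$. The image of $\mu$ under the proper submersion $P\to M$ is thus smooth and $G$-invariant. Its density with respect to the volume is constant, since there is a dense orbit. So $\mu$ is finite, and consequently $L$-invariant. We normalize it to have mass $1$.

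The second was the end of the proof of Lemma~\ref{intermediate}. In general, $\Gamma$ is a lattice in $F$ \cite[Lemma~1.6]{Raghunathan}. The group $F\cap H$ embeds as an open orbit in $F/\Gamma$, so it has finite Haar measure and is again compact.

The third was the choice of $\sigma$ in Lemma~\ref{perfect}. Choose it to map compact sets to relatively compact sets, and fix a compact set $C\subset P$ with $\mu(P\setminus C)<\varepsilon^2/16$. Then \eqref{almost} holds for $x\in C$, with $D$ finite. The complement of $C$ contributes at most $\varepsilon/2$ to $\|gv_n-v_n\|$, so Theorem~\ref{kazhdan} is still contradicted.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge Univ. Press, 2008.

\bibitem{Dani} S.~G. Dani, A simple proof of Borel's density theorem, \emph{Math. Z.} \textbf{174} (1980), 81--94.

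\bibitem{Furstenberg} H.~Furstenberg, A note on Borel's density theorem, \emph{Proc. Amer. Math. Soc.} \textbf{55} (1976), 209--212.

\bibitem{Geng} A.~Geng, When are radicals of Lie groups lattice-hereditary?, \emph{New York J. Math.} \textbf{21} (2015), 321--331.

\bibitem{Gromov} M.~Gromov, Rigid transformations groups, in \emph{G\'eom\'etrie diff\'erentielle (Paris, 1986)}, Hermann, 1988, 65--139.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{Margulis} G.~A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{Molino} P.~Molino, \emph{Riemannian Foliations}, Birkh\"auser, 1988.

\bibitem{Morris} D.~Witte Morris, \emph{Introduction to Arithmetic Groups}, Deductive Press, 2015; arXiv:math/0106063.

\bibitem{Q1} R.~Quiroga-Barranco, Isometric actions of simple Lie groups on pseudoRiemannian manifolds, \emph{Ann. of Math.} \textbf{164} (2006), 941--969; arXiv:math/0701185.

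\bibitem{Q2} R.~Quiroga-Barranco, Isometric actions of simple groups and transverse structures: the integrable normal case, in \emph{Geometry, Rigidity, and Group Actions}, Univ. of Chicago Press, 2011; arXiv:1003.1933.

\bibitem{Q3} R.~Quiroga-Barranco, Local and global rigidity for isometric actions of simple Lie groups on pseudo-Riemannian manifolds, arXiv:2001.01688.

\bibitem{Raghunathan} M.~S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{SZ} G.~Stuck and R.~J. Zimmer, Stabilizers for ergodic actions of higher rank semisimple groups, \emph{Ann. of Math.} \textbf{139} (1994), 723--747.

\bibitem{Szaro} J.~Szaro, Isotropy of semisimple group actions on manifolds with geometric structure, \emph{Amer. J. Math.} \textbf{120} (1998), 129--158.

\bibitem{Ze1} A.~Zeghib, Sur les espaces-temps homog\`enes, in \emph{The Epstein Birthday Schrift}, Geom. Topol. Monogr. \textbf{1} (1998), 551--576.

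\bibitem{Ze2} A.~Zeghib, On affine actions of Lie groups, \emph{Math. Z.} \textbf{227} (1998), 245--262.

\bibitem{Z-book} R.~J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\bibitem{Z-prog} R.~J. Zimmer, Actions of semisimple groups and discrete subgroups, in \emph{Proc. Internat. Congress of Mathematicians (Berkeley, 1986)}, Amer. Math. Soc., 1987, 1247--1258.

\bibitem{Z-Lie} R.~J. Zimmer, Arithmeticity of holonomy groups of Lie foliations, \emph{J. Amer. Math. Soc.} \textbf{1} (1988), 35--58.

\bibitem{Z-eng} R.~J. Zimmer, Representations of fundamental groups of manifolds with a semisimple transformation group, \emph{J. Amer. Math. Soc.} \textbf{2} (1989), 201--213.

\end{thebibliography}

\end{document}
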